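# Leibon's theorem on hyperbolic Delaunay triangulations, from one quadratic equation per triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leibon characterized the intersection angles of the circumcircles in a Delaunay triangulation of a closed hyperbolic surface. We give a short, self-contained proof of his theorem, with cone singularities allowed. In suitable unknowns the problem becomes one quadratic equation per triangle. Uniqueness follows by inspecting a single triangle, and existence by minimizing the sum of the unknowns over a compact set. The proof uses only the trigonometry of one hyperbolic triangle and the extreme value theorem. It takes no derivatives.

## 1. The theorem

Fix a triangulation of a closed surface, with edge set $E$ and face set $F$. The surface need not be orientable, and the triangulation need not be simplicial. Each face has three *sides*, and each edge is formed by gluing a side $a$ to another side $\bar a$.

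**Cap angles.** Place a hyperbolic triangle in the Poincaré disc with the origin in its interior. It then lies in the Euclidean triangle with the same vertices, and hence in the Euclidean disc $D$ circumscribed about those vertices. We do not assume that $D$ lies inside the Poincaré disc, so $\partial D$ may be a hyperbolic circle, a horocycle or a hypercycle.

Side $i$ of the triangle cuts a *cap* off $D$. The cap is bounded by two circular arcs, so it has the same angle $x_i\in(0,\pi)$ at both corners. Let $A_i$ be the angle of the triangle opposite side $i$. Throughout, $\{i,j,k\}=\{1,2,3\}$. At each vertex, the triangle and two caps fill a straight angle:

$$A_i+x_j+x_k=\pi. \tag{1}$$

Equivalently, $x_i=(\pi+A_i-A_j-A_k)/2$, so the cap angles do not depend on the placement. When two triangles are glued along sides $a$ and $\bar a$, the *intersection angle* of their circumscribing discs is $x_a+x_{\bar a}$.

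**Realizations.** A *realization* of $\theta\in(0,\pi)^E$ makes every face a hyperbolic triangle, in such a way that glued sides have equal length and the intersection angle at each edge $e$ is $\theta_e$. Realizations with the same edge lengths are regarded as equal.

Summing (1) over the corners at a vertex $v$ shows that the total angle at $v$ is $\sum(\pi-\theta_e)$, where the sum is over the ends of edges at $v$. Call $\theta$ *non-singular* if this sum is $2\pi$ at every vertex. The realizations of a non-singular $\theta$ are therefore exactly the geodesic triangulations of smooth hyperbolic surfaces with the given combinatorics and intersection angles. For other $\theta$ the surface has cone points at vertices.

For $S\subseteq F$, let $E(S)$ be the set of edges that belong to at least one face of $S$. Call $\theta$ *feasible* if

$$\sum_{e\in E(S)}\theta_e>\pi|S|\qquad\text{for every nonempty } S\subseteq F .$$

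> **Theorem 1 (Leibon).** A vector $\theta\in(0,\pi)^E$ has a realization if and only if it is feasible. The realization is unique.

For non-singular $\theta$ this is the main theorem of [Le] (Theorem 1 there). Leibon's Delaunay hypothesis is the condition $\theta\in(0,\pi)^E$.

## 2. Earlier proofs, and what is new

**Earlier proofs.**

- Leibon [Le] maximizes a sum of volumes of ideal prisms in $\mathbb H^3$. His proof needs Schläfli's formula, concavity of the volume, a five-case boundary analysis, and a long combinatorial argument that a certain polytope is nonempty.
- Bobenko and Springborn [BS, Theorem 3] prove a more general theorem on circle patterns. They minimize a dilogarithmic functional of the radii, proving convexity from its Hessian and coercivity with the feasible flow theorem.
- Guo [Gu] gives two further proofs of the Bobenko–Springborn theorem. Ge, Hua and Zhou [GHZ] treat these patterns by combinatorial Ricci flow.
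- Luo [Lu, §9] recovers Leibon's inequalities by classifying degenerations, taking Leibon's rigidity theorem as input.
- The most elementary approach I know of is Perron's method applied to the radii. Li, Hu, Qi and Sun [LHQS] carry it out for a spherical analogue with $\theta_e\le\pi/2$, and remark that it also applies in the hyperbolic case.

The proofs that use radii, including the Perron approach, share a common scheme. They build an auxiliary cone surface out of kites, study how the kite angles vary with the radii, and remove the cone points at the centres of the circles. To deduce Theorem 1 one must then pass from kites back to triangles. For uniqueness one must also exclude realizations in which some triangle is inscribed in a horocycle or hypercycle, and so has no radius. That is a separate lemma; see [GGLSW].

**What is new.** Proposition 4 below shows that realizations correspond exactly to positive solutions $(\rho_t)_{t\in F}$ of

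$$\rho_t^2+c_1c_2+c_2c_3+c_3c_1=1,\qquad c_j+c_k>0,\qquad\text{where } c_i=\frac{\rho_t/\rho_{t_i}+\cos\theta_i}{\sin\theta_i}.$$

Here $t_i$ is the neighbour of $t$ across side $i$. After multiplication by $\rho_t^{-2}$, the equation is quadratic in the reciprocals of the unknowns. To my knowledge, this system has not been used to prove the theorem before. It simplifies the argument in three ways.

1. It describes the triangles directly. There are no kites, centres or auxiliary surfaces. Horocycles and hypercycles need no separate treatment.
2. The only monotonicity needed is that of the polynomial $c_1c_2+c_2c_3+c_3c_1$. It replaces the Hessian computations of the variational proofs, and the angle and area monotonicity lemmas of the Perron approach.
3. The $c_i$ depend only on ratios of the unknowns. Uniqueness is therefore one inequality at one face.

No volume, energy functional, linear programming, flow or invariance of domain is used.

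**Borrowed ideas.** Taking a smallest supersolution is the upper Perron method, developed for circle packings by Bowers [Bw] following Beardon and Stephenson [BeS]. Testing feasibility on the set of collapsing circles goes back to Thurston [Th]; see also Bowditch [Bd]. Maximizing a ratio of two solutions is a standard device for Euclidean patterns; see He [He]. Formula (3) below is the classical half-side formula, called the tangent law in [Lu, Lemma 2.2]. The count (6) appears in [Le]. Both formulas are proved here, and no result from the cited papers is assumed.

## 3. Proof of Theorem 1

Put

$$Q(c)=c_1c_2+c_2c_3+c_3c_1,\qquad C=\{c\in\mathbb R^3:\ c_j+c_k>0\text{ for all }j\ne k\}.$$

Writing $Q(c)=c_i(c_j+c_k)+c_jc_k$ gives two facts.

**(Q1)** *If $c\in C$ and $c'\ge c$ coordinatewise, then $c'\in C$ and $Q(c')\ge Q(c)$.* To see this, raise one coordinate at a time.

**(Q2)** *On the boundary of $C$ we have $Q\le0$.* Indeed, $c_j+c_k=0$ gives $Q(c)=-c_j^2$.

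### One triangle

For $x\in(0,\pi)^3$, put $c_i=\cot x_i$ and $\sigma=x_1+x_2+x_3$. Since the cotangent is decreasing, $c_j+c_k>0$ is equivalent to $x_j+x_k<\pi$. In particular, $c\in C$ implies $\sigma<3\pi/2$. Expanding $\sin\sigma$ by the addition formula gives

$$\sin(\sigma-\pi)=(1-Q(c))\,\sin x_1\sin x_2\sin x_3. \tag{2}$$

**Lemma 2.** *The $x_i$ are the cap angles of a hyperbolic triangle if and only if $c\in C$ and $Q(c)<1$. The side lengths $l_i$ of this triangle are given by*

$$\tanh(l_i/2)=\sqrt{1-Q(c)}\;\sin x_i. \tag{3}$$

*Proof.* Define the $A_i$ by (1). They are the angles of a hyperbolic triangle exactly when they are positive and their sum $3\pi-2\sigma$ is less than $\pi$. The first condition says that $c\in C$. Given this, $\sigma-\pi$ lies in $(-\pi,\pi/2)$. So by (2) the second condition, $\sigma>\pi$, says that $Q(c)<1$.

The law of cosines $\cosh l_i=(\cos A_i+\cos A_j\cos A_k)/(\sin A_j\sin A_k)$ gives

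$$\tanh^2\frac{l_i}2=\frac{\cos A_i+\cos(A_j+A_k)}{\cos A_i+\cos(A_j-A_k)}
=\frac{\cos(\sigma+x_i)-\cos(\sigma-x_i)}{\cos(x_j-x_k)-\cos(x_j+x_k)}
=\frac{-\sin\sigma\,\sin x_i}{\sin x_j\sin x_k}.$$

By (2), this equals $(1-Q(c))\sin^2x_i$. ∎

### One edge

Let $\rho\in(0,\infty)^F$. For a side $a$, write $\rho_a$ for the value of $\rho$ on its face and $\theta_a$ for the value of $\theta$ on its edge. Define

$$c_a(\rho)=\frac{\rho_a/\rho_{\bar a}+\cos\theta_a}{\sin\theta_a},\qquad x_a(\rho)=\operatorname{arccot}c_a(\rho)\in(0,\pi).$$

For a face $t$, let $c_t(\rho)\in\mathbb R^3$ list the numbers $c_a(\rho)$ for the three sides of $t$.

**Lemma 3.** *The equations*

$$x_a+x_{\bar a}=\theta_a,\qquad \rho_a\sin x_a=\rho_{\bar a}\sin x_{\bar a} \tag{4}$$

*have exactly one solution in $(0,\pi)^2$, namely $x_a=x_a(\rho)$ and $x_{\bar a}=x_{\bar a}(\rho)$.*

*Proof.* Eliminating $x_{\bar a}$ leaves

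$$\rho_a/\rho_{\bar a}=\frac{\sin(\theta_a-x_a)}{\sin x_a}=\sin\theta_a\cot x_a-\cos\theta_a,\qquad 0<x_a<\theta_a .$$

On this interval the right side decreases from $\infty$ to $0$. So there is exactly one solution, and it has $\cot x_a=c_a(\rho)$. By symmetry, $\cot x_{\bar a}=c_{\bar a}(\rho)$. ∎

### The equations

**Proposition 4.** *Realizations of $\theta$ correspond bijectively to vectors $\rho\in(0,\infty)^F$ such that*

$$c_t(\rho)\in C\quad\text{and}\quad\rho_t^2+Q(c_t(\rho))=1\qquad\text{for all }t\in F. \tag{5}$$

*Proof.* By Lemma 2, choosing a hyperbolic triangle for the face $t$ amounts to choosing three cap angles and a number $\rho_t>0$ such that the cotangents $c$ of the angles satisfy $c\in C$ and $\rho_t^2+Q(c)=1$. By (3), the chosen triangles form a realization exactly when (4) holds at every edge. By Lemma 3, this happens exactly when the cap angles are the $x_a(\rho)$. ∎

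### Uniqueness

Suppose that $\rho\ne\rho'$ both satisfy (5). After exchanging them if necessary, the maximum of $\rho_t/\rho'_t$ exceeds $1$. Let it be attained at $t$. Then $\rho_t/\rho_s\ge\rho'_t/\rho'_s$ for every face $s$, so $c_t(\rho)\ge c_t(\rho')$. By (Q1),

$$1=\rho_t^2+Q(c_t(\rho))>(\rho'_t)^2+Q(c_t(\rho'))=1,$$

a contradiction.

### Feasibility is necessary

Let $S\subseteq F$, and let $O(S)$ be the set of sides of faces outside $S$ that are glued to faces in $S$. Take any numbers $x_a$ with $x_a+x_{\bar a}=\theta_a$ for all $a$, and let $\sigma_t$ be their sum over the sides of $t$. Counting both sides of each edge in $E(S)$ gives

$$\sum_{e\in E(S)}\theta_e=\sum_{t\in S}\sigma_t+\sum_{a\in O(S)}x_a. \tag{6}$$

In a realization $x_a>0$, and $\sigma_t>\pi$ as in the proof of Lemma 2. Hence $\theta$ is feasible.

### Feasibility is sufficient

Let $\theta$ be feasible. For $0<R<1$, put

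$$K=\{\rho\in(0,R]^F:\ c_t(\rho)\in C\ \text{ and }\ \rho_t^2+Q(c_t(\rho))\ge1\ \text{ for all }t\}.$$

*Step 1: $K$ is nonempty when $R$ is close to $1$.* For constant $\rho$ we have $c_a(\rho)=\cot(\theta_a/2)>0$. Thus $c_t(\rho)\in C$, and $Q(c_t(\rho))$ is positive and independent of the constant. So $(R,\dots,R)\in K$ for $R$ close to $1$. Fix such an $R$.

*Step 2: $K$ is compact.* Let a sequence $\rho^n\in K$ converge to $\rho\in[0,R]^F$, and put $S=\{t:\rho_t=0\}$. By Lemma 3, we may apply (6) to the angles $x_a^n=x_a(\rho^n)$.

- Let $t\in S$. By (2) and the definition of $K$, we have $\sin(\sigma^n_t-\pi)\le(\rho^n_t)^2\to0$. Since $\sigma_t^n-\pi<\pi/2$, it follows that $\limsup\sigma^n_t\le\pi$.
- Let $a\in O(S)$. Then $\rho^n_a/\rho^n_{\bar a}\to\infty$, so $x^n_a\to0$.

Hence $\sum_{e\in E(S)}\theta_e\le\pi|S|$, and feasibility forces $S=\emptyset$. By continuity, each $c_t(\rho)$ lies in the closure of $C$ and satisfies $Q(c_t(\rho))\ge1-\rho_t^2>0$. By (Q2), it lies in $C$. So $\rho\in K$.

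*Step 3: a point of $K$ that minimizes $\sum_t\rho_t$ satisfies (5).* Such a point $\rho$ exists by Steps 1 and 2. Suppose that $\rho_t^2+Q(c_t(\rho))>1$ for some $t$, and decrease $\rho_t$ slightly. The conditions at $t$ are strict inequalities, so they persist. For every face $s\ne t$, the number $\rho_s$ is unchanged and no coordinate of $c_s(\rho)$ decreases. So the conditions at $s$ persist by (Q1). The new point lies in $K$ and has a smaller sum, a contradiction.

By Proposition 4, $\theta$ has a realization. This completes the proof of Theorem 1. ∎

## 4. Complement: polygonal faces and empty discs

This section is not needed for Theorem 1. It shows that the same argument gives Leibon's extension to polygonal decompositions [Le, Scholium 1]. It also identifies $\rho_t$ as the hyperbolic tangent of the circumradius.

Let the faces now be polygons with at least three sides. A *cyclic realization* is defined as before, except that each face must be a convex polygon inscribed in a hyperbolic circle.

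**Theorem 5.** *A vector $\theta\in(0,\pi)^E$ has a cyclic realization if and only if it is feasible, and the cyclic realization is unique. If $\theta$ is non-singular, this realization is the Delaunay decomposition of its vertex set.*

*Proof.* Consider a circle of radius $r$, and put $u=\tanh r$ and $\lambda=\cosh r=(1-u^2)^{-1/2}$. Suppose that a chord of length $l$ cuts off a cap with angle $x$, whose arc has central angle $2\varphi$. The right triangle formed by the centre, the midpoint of the chord and an endpoint gives

$$\tanh(l/2)=u\sin x,\qquad \cot\varphi=\lambda\cot x .$$

These formulas are unchanged by $(x,\varphi)\mapsto(\pi-x,\pi-\varphi)$, so they hold for caps of every size. Put

$$\Phi(c,u)=\sum_i\varphi_i,\qquad\text{where }\varphi_i=\operatorname{arccot}(\lambda c_i).$$

By Lemma 3, cyclic realizations correspond to vectors $\rho\in(0,1)^F$ with $\Phi(c_t(\rho),\rho_t)=\pi$ for all $t$.

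The function $\Phi$ is decreasing in each $c_i$, and

$$\frac{\partial\Phi}{\partial\lambda}=-\frac1{2\lambda}\sum_i\sin2\varphi_i. \tag{7}$$

Where $\Phi=\pi$, the sum in (7) is twice the area of a convex polygon inscribed in the Euclidean unit circle, so it is positive. For fixed $c$, the function $\Phi$ therefore takes the value $\pi$ at most once, and crosses it downwards. So if $\Phi(c,u)=\pi$, then

$$\Phi(c,v)>\pi\ \text{ for }0\le v<u,\qquad \Phi(c,v)<\pi\ \text{ for }u<v<1. \tag{8}$$

*Necessity.* By (8), $\sigma_t=\Phi(c_t(\rho),0)>\pi$. Now apply (6).

*Uniqueness.* If the maximum of $\rho_t/\rho'_t$ exceeds $1$ and is attained at $t$, then (8) gives the contradiction

$$\pi=\Phi(c_t(\rho),\rho_t)\le\Phi(c_t(\rho'),\rho_t)<\pi.$$

*Existence.* Take $K=\{\rho\in(0,R]^F:\Phi(c_t(\rho),\rho_t)\le\pi\text{ for all }t\}$. Step 1 holds because $\Phi(c,u)\to0$ as $u\to1$ when all $c_i>0$. By (7), $\Phi(c,u)-\Phi(c,0)\to0$ as $u\to0$, uniformly in $c$. This gives $\limsup\sigma^n_t\le\pi$ for $t\in S$ in Step 2. As before $S=\emptyset$, and the limit lies in $K$ by continuity. Step 3 holds because $\Phi$ is continuous and is decreasing in $c$.

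*Empty discs.* This is Delaunay's local-to-global argument [De]. Let $\theta$ be non-singular, and lift the realization to a tiling of $\mathbb H^2$. For a tile $t$ with circumcentre $o_t$ and circumradius $r_t$, put

$$f_t(z)=\cosh d(z,o_t)/\cosh r_t.$$

This function is linear in the hyperboloid model, and the circumdisc of $t$ is $\{f_t\le1\}$.

Let side $a$ of $t$ be glued to side $\bar a$ of $s$. Then $f_t-f_s$ vanishes at both ends of the common edge, and hence on the whole geodesic through it. On the side of this geodesic containing $s$, the disc of $t$ has angle $x_a$, while the disc of $s$ has angle $\pi-x_{\bar a}>x_a$. By linearity, $f_t>f_s$ on that entire open half-plane.

Let $v$ be a vertex of the tiling that is not a vertex of $t$. Join an interior point of $t$ to $v$ by a geodesic segment that avoids all other vertices. It passes through tiles $t=t_0,\dots,t_m$, where $m\ge1$ and $v$ is a vertex of $t_m$. Then

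$$f_{t_0}(v)>\dots>f_{t_m}(v)=1.$$

So the closed circumdisc of $t$ contains no vertices except those of $t$. The tiles are therefore the Delaunay cells. ∎

For a triangulation, the uniqueness in Theorem 1 shows that its realization is the cyclic one. Thus all its circumcircles are compact. In the non-singular case, it is the Delaunay triangulation of its vertices.
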